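# Exact Tails of the Crossing and Wrapping Probabilities for the Potts Model for $1\le q\le 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that Fortuin–Kasteleyn clusters percolate only in the horizontal direction is studied on the periodic $L\times L$ square lattice, for every real $q\in[1,4]$. Its tails are derived rigorously as functions of $z=L/\xi$, where $\xi$ is the correlation length, with errors that are uniform up to the critical point. For crossing from side to side, $\pi_{hs}\simeq A(p)\,z e^{-z}$, with $A(p)$ bounded above and below. For wrapping around the torus, $\pi_w\simeq A_w\sqrt{\kappa L/2\pi}\,e^{-z}$, where $\kappa$ is the interface stiffness. This amplitude is exact: $A_w=q$ below $p_c$ and $A_w=1$ above $p_c$. In both cases the function of $z$ is the same for all $q$, and no additional scaling index appears.

## I. INTRODUCTION

Finite-size scaling asserts that near a continuous transition a dimensionless quantity depends on size and temperature through a universal function of $L/\xi$ [1]. Crossing probabilities are basic examples. For critical percolation they were computed by Cardy [2], and Smirnov [3] proved the formula on the triangular lattice. Pinson and Arguin [4] derived critical wrapping probabilities on the torus. Much less is known away from the critical point.

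Vasilyev [5] asked whether the probability $\pi_{hs}$ to percolate only horizontally is also universal in the number of Potts states $q$. He fitted Monte Carlo data for $q=1,2,3,4$ by
$$\pi_{hs}\simeq A(q)\exp\big(-[\,b(q)L^{1/\nu}|p-p_c|\,]^{\zeta(q)}\big)$$
with a new index $\zeta(q)$, and noticed deviations in the tails. He later fitted the tails by $D\exp(-cL|p-p_c|^\nu)$ with constant $D$ [6]. Newman and Ziff [7] had argued for such a pure exponential for wrapping in percolation.

Field theory suggests power-law prefactors. Delfino and Viti [8] predicted $\tfrac12(3-\sqrt3)\,ze^{-z}$ for crossing at $q=1$. For periodic systems, the corresponding predictions are Lüscher's finite-size corrections [9] and the capillary-wave theory of Privman and Švrakić [10]. These can be checked for the Ising model from Kaufman's solution [11]. Borgs and Imbrie [12] controlled interface prefactors rigorously at low temperature.

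Near the critical point, Berlyand and Wehr [13] and Pete [14] proved results on the logarithm of the crossing probability for percolation. Duminil-Copin and Manolescu [15] proved exponential decay on the scale $\xi$ for $1\le q\le4$. Campanino, Ioffe and Velenik [16] found the asymptotics of the two-point function at fixed $p<p_c$. The closest rigorous work is by D'Alimonte and Manolescu [17]. They determined the two-point function in the plane up to constant factors, uniformly in $p<p_c$, for $1\le q<4$.

In this paper the tails of the crossing and wrapping probabilities on the torus are found with a relative error that tends to zero as $z\to\infty$, uniformly in $p$. The wrapping amplitude is found exactly. The case $q=4$, where the uniform picture was expected to fail in [17], is included, because crossing estimates are needed here only at a distance from wired boundaries.

The proof cuts a long cluster into independent pieces, as in [16], and works at the scale $\xi$, as in [17]. Removing long-range memory by a positive expansion follows the idea of Ott and Velenik [18]. Extracting a rank-one part of a kernel is Nummelin's splitting [19]. The new element is a version of the cutting that is exact on a closed loop. It has no end pieces, so no unknown amplitude remains.

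## II. CROSSING AND WRAPPING PROBABILITIES FOR THE POTTS MODEL

A bond configuration $\omega$ has Fortuin–Kasteleyn weight $v^{|\omega|}q^{k(\omega)}$, where $v=p/(1-p)$, $|\omega|$ counts the open (occupied) bonds and $k(\omega)$ counts the clusters. For integer $q$ this represents the Potts model with $p=1-e^{-\beta}$. We write $\phi_T$ for the measure on the torus $(\mathbb Z/L\mathbb Z)^2$ and $\phi$ for the measure on $\mathbb Z^2$. Superscripts $0$ and $1$ denote free and wired boundary conditions. The critical point is $p_c=\sqrt q/(1+\sqrt q)$, and the dual parameter $p^*$ is given by $v^*=q/v$.

Cut the torus along two seams to obtain the square $\{0,\dots,L-1\}^2$. As in [5], $\pi_{hs}$ is the $\phi_T$-probability that this square has an open left–right crossing and no open top–bottom crossing. The wrapping probability $\pi_w$ is the probability that the winding vectors of the open cycles generate exactly the group $\mathbb Z(1,0)$.

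For $p<p_c$ put
$$\tau(x)=-\lim_{n\to\infty}\tfrac1n\log\phi(0\leftrightarrow nx),\qquad \xi=1/\tau(1,0),\qquad z=L/\xi .$$
The Wulff shape is $\mathcal W=\{h:\ h\cdot x\le\tau(x)\text{ for all }x\}$. Near $(1/\xi,0)$ its boundary is the graph $h_1=\gamma(h_2)$ of an even analytic function [16]. The stiffness is the radius of curvature $\kappa=-1/\gamma''(0)$. For $p>p_c$ all these quantities are evaluated at $p^*$.

Fix $q\in[1,4]$ and $p_0>0$, and let $p\in[p_0,1-p_0]$, $p\ne p_c$. The positive constants $c,C$ and those implicit in $O(\cdot)$ and $\asymp$ do not depend on $p$ or $L$.

**Theorem 1.** *Let $A_w=q$ for $p<p_c$ and $A_w=1$ for $p>p_c$. Then $\kappa\asymp1/\xi$, and for $z\ge C$*
$$\pi_w=A_w\sqrt{\frac{\kappa L}{2\pi}}\;e^{-z}\,\big(1+O(1/z)\big).\tag{1}$$
*More precisely, for a small constant $\eta>0$,*
$$\pi_w=\big(1+O(e^{-cz})\big)\,A_wL\int_{-\eta/\xi}^{\eta/\xi}\frac{dk}{2\pi}\,e^{-L\gamma(ik)}.\tag{2}$$

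**Theorem 2.** *There is an amplitude $A(p)\asymp1$ such that for $z\ge C$*
$$\pi_{hs}=A(p)\,ze^{-z}\,\big(1+O(z^{-c})\big).\tag{3}$$
*For $p>p_c$ it satisfies $A(p)=e^{-1/\xi}A(p^*)$.*

We use the FKG inequality, the Markov property and monotonicity in boundary conditions [20]. In particular, after some clusters have been explored, the remaining bonds are stochastically dominated by the unconditioned measure. We call this *domination*.

Distances are in the maximum norm, and $\Lambda_r=[-r,r]^2$. We take two facts from [15] (Theorem 1.3 and Sec. 2; see also Sec. 2.2 of [17]). They hold for $1\le q\le4$ and $p_0\le p<p_c$.

**(P1)** $\phi^1_{\Lambda_{2r}}(\Lambda_r\leftrightarrow\partial\Lambda_{2r})\le Ce^{-cr/\xi}$.

**(P2)** For some integer $\rho\asymp\xi$, the annulus $\Lambda_{2\rho}\setminus\Lambda_\rho$ contains an open circuit around $\Lambda_\rho$ with probability at least $c$, under any boundary condition.

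By FKG, a chain of such circuits follows a prescribed curve of length $r\ge\xi$ with probability at least $e^{-Cr/\xi}$.

Gluing $n$ translates of the event $\Lambda_\rho\leftrightarrow x+\Lambda_\rho$ by circuits, and letting $n\to\infty$, bounds its probability by $Ce^{-\tau(x)}$. Symmetry and convexity give $\tau(x)\ge\|x\|_\infty/\xi$. Hence, if $F$ and $F'$ are covered by $n_F$ and $n_{F'}$ translates of $\Lambda_\rho$,
$$\phi(F\leftrightarrow F')\le Cn_Fn_{F'}\,e^{-\operatorname{dist}(F,F')/\xi}.\tag{4}$$

## III. ANALYTICAL RESULTS

We assume $p<p_c$ until duality is invoked. We use two integer lengths, $a=t\xi$ and $\ell=Ka$. The constant $K$ is a large multiple of 6. The number $t$ lies in $[t_0,t_0+C]$, where $t_0$ is large and is chosen after $K$. Let $\|F\|$ be the least number of $a\times a$ squares that cover $F$. The *height* of a set is its vertical extent.

### A. The weight of a cluster

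The first lemma is a uniform version of ratio mixing [21].

**Lemma 1.** *Let $N$ be a finite region, possibly with some bonds deleted. Let a set of bonds $F$ be covered by $a\times a$ squares $b$ at distances $d_b\ge a$ from the complement of $N$. A change of boundary condition on $N$ changes the probability of any event on $F$ by a factor of at most $\exp(C\sum_be^{-cd_b/\xi})$. The constants do not depend on $t$.*

*Proof.* Let $D$ be the event that $F$ is not joined to $\partial N$. A joining path passes through a point equidistant from $F$ and $\partial N$. Cover these points by squares of side $a/10$.

By (P1), such a square at distance $r$ from both sets is joined to distance $r/2$ with probability at most $Ce^{-cr/\xi}\le1/2$, whatever the state of $F$. If $b$ is the nearest covering square, then $r\ge d_b/3$. Applying FKG and summing over the squares gives
$$\phi_N^1(D\mid\omega_F)\ge\sigma:=\exp\Big(-C\sum_be^{-cd_b/\xi}\Big).$$

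On $D$, exploring the clusters of $\partial N$ leaves a free measure on a subgraph containing $F$. So $\sigma\phi^1_N(A)\le\phi^0_N(A)$ for increasing $A$, and $\phi^1_N(A)\ge\sigma\phi^0_N(A)$ for decreasing $A$. This proves the lemma for monotone events.

For a single configuration on $F$, apply this first to its closed bonds. Then delete them and apply it to its open bonds. Summing over configurations finishes the proof. ∎

Let $\Phi(V)$ be the probability that all vertices of $V$ are isolated. Let $Y$ be a connected graph with vertex set $V$ and bond set $E$. Closing the bonds of $Y$ replaces one cluster by $|V|$ clusters. So the probability that $Y$ is a cluster is
$$\phi(Y)=q\,w(Y),\qquad w(Y)=v^{|E|}q^{-|V|}\Phi(V).\tag{5}$$
The same holds on the torus, with $\Phi_T$ in place of $\Phi$. The factor $q$ in (5) will become the amplitude $A_w$.

Divide the columns into vertical *slabs* $S_i$ with widths in $[\ell,2\ell)$. Put $V_i=V\cap S_i$ and $\Phi_{ij}=\Phi(V_i\cup\dots\cup V_j)$, with $\Phi_{ij}=1$ for $j<i$. Define $J_{ii}=\log\Phi_{ii}$ and
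$$J_{ij}=\log\frac{\Phi_{ij}\,\Phi_{i+1,j-1}}{\Phi_{i,j-1}\,\Phi_{i+1,j}},\qquad i<j .$$
Telescoping gives $\log\Phi(V)=\sum_{i\le j}J_{ij}$. Apply FKG and Lemma 1 with the bonds at $V_{i+1},\dots,V_{j-1}$ deleted. This gives
$$0\le J_{ij}\le C\|V_i\|\,e^{-c(j-i-1)Kt},\qquad j\ge i+2.\tag{6}$$

Given $Y$, declare each interval $[i,j]$ with $j\ge i+2$ *active*, independently, with probability $1-e^{-J_{ij}}$. The interval *straddles* $S_s$ if $i<s<j$.

The joint weight of $Y$ and its active intervals is a product. There is a factor $v$ for each bond and $1/q$ for each vertex. There are the factors $e^{J_{ii}}$ and $e^{J_{i,i+1}}$, and a factor $e^{J_{ij}}-1$ for each active interval. If no active interval straddles $S_s$, then no factor depends on both sides of $S_s$.

### B. The geometry of a long cluster

Tile the slabs by a rectangular array of *boxes* with sides in $[a,2a]$. Let $N(Y)\asymp\|Y\|$ be the number of boxes met by $Y$.

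A slab $S$ is *double* if two components of $Y\cap S$ cross it from left to right. It is *heavy* if $Y$ meets more than $MK$ of its boxes, where $M$ is a constant.

Suppose $Y$ crosses each of $n$ consecutive slabs of total width $W$. Let $D$ of these be double, and let $Y$ meet $m$ boxes in the heavy ones. We call $Y$ *regular* if
$$N(Y)\le MKn,\qquad m+KD\le\delta Kn,\qquad\text{where }\delta=1/(48M).$$

**Lemma 2.** *One can choose $M$, then $K$, then $t_0$, so that for every box $b_0$*
$$\sum_{Y\text{ irregular},\ Y\cap b_0\ne\emptyset}\phi(Y)\,e^{N(Y)}\le Ce^{-W/\xi-n}.$$
*The same holds for $\phi_T$ when $z\ge C$.*

*Proof.* Every box met by $Y$ is joined to distance $a$. By (P1), this has probability at most $Ce^{-ct}$ given the bonds farther away. A fixed fraction of any $N$ boxes have disjoint neighbourhoods. So all $N$ are joined with probability at most $e^{-c_0tN}$, where $c_0\le1$ does not depend on $t$. Take an integer $M\ge16/c_0$.

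Explore the clusters meeting $b_0$ one at a time. By domination, each further long cluster appears with conditional probability at most $1/2$. So the expected number of clusters in any class considered here is at most twice the probability that one exists.

There are at most $e^{CN}$ connected sets of $N$ boxes containing $b_0$. Since $W/\xi\le2Ktn$, the terms with $N>MKn$ obey the stated bound for large $t$.

Now fix the set $B$ of boxes met, with $N\le MKn$. Call a slab *clear* if neither it nor a neighbour is heavy. Fix which clear slabs are double, and let their number be $D'$.

Let $S$ be a clear slab of width $W_S$. A crossing of $S$ contains a path that stays at distance at least $a$ from its sides, starts in a box $b\in B$, and stops on reaching distance $W_S-5a$ from $b$. Let $A_S$ be the event that such a path exists. Lemma 1 and (4) give, for large $t$,
$$\phi^1_S(A_S)\le e^{-W_S/\xi+6t}.$$
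In a double slab, $A_S$ occurs in two different components. Explore the components of $S$ until the first is found. Domination then bounds the probability by $\phi_S^1(A_S)^2$. Both bounds hold given all bonds outside $S$.

At most $3m/(MK)$ slabs are not clear. There we use only the estimate for the $m$ boxes. For $K\ge12$, the product of all these bounds is at most
$$\exp\Big(-\frac W\xi+6tn+\frac{6tm}M-c_0tm-\frac{KtD'}2\Big)\le\exp\Big(-\frac W\xi+6tn-\frac{c_0t(m+KD)}4\Big).$$
If $m+KD>\delta Kn$ and $K\ge48/(c_0\delta)$, the exponent is at most $-W/\xi-c_0\delta Ktn/8$. The number of choices and the factor $e^N$ cost $e^{CMKn}$, which is absorbed for large $t$. ∎

Cutting only the vertical seam turns the torus into a cylinder. A *strand* is an open component of this cylinder, or of a vertical strip in the plane, that joins its two sides. A planar graph is *flat* if its intersection with every vertical strip of width $\delta L$ has height at most $L/4$.

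**Lemma 3.** *Let the slabs fill the torus, and let $z\ge C$. A regular cluster that winds horizontally lifts to a flat graph with period $(L,bL)$ for some integer $b$. A strand contained in a regular cluster lifts to a finite flat graph.*

*Proof.* Extend a strip of width $\delta L$ in both directions until it ends in two slabs that are not double. It then has at most $5\delta n$ slabs.

Any component of $Y$ in the extended strip that meets the original strip crosses an end slab. It therefore coincides with the component that crosses the whole extended strip. This component meets at most $6\delta MKn$ boxes, so it lifts to a graph of diameter at most $L/4$.

Two such lifts that agree at one point agree at all common points. Patching them along overlapping strips gives the claim. For a strand, stop the extension at the sides of the cylinder. ∎

### C. Cutting a cluster into independent pieces

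Group the slabs into *zones* of nine, numbered $S_1,\dots,S_9$ within each zone. All have width $\ell$ except $S_5$, which has width $\ell+u$ with $0\le u<\ell$. Each value of $u$ has weight $1/\ell$. A division into zones is a *grid*. The slabs $S_2$ and $S_8$ are the *buffers*. Put $H=18M\ell$.

We need the following objects in a zone.

- A *left letter* $X$ is a connected graph in $U=S_1\cup\dots\cup S_4$ that crosses $U$ and has height at most $H$. Its lowest ordinate is $y_X$.
- The rectangle $R_X$ consists of $S_4$ and the first $\ell/3$ columns of $S_5$, at ordinates within $H$ of $y_X$.
- The event $E_X$ requires three things. The bonds of $X$ are open. All other bonds at its vertices are closed, except possibly those leading into $S_5$. Finally, $X$ is joined within $R_X$ to the right side of $R_X$.
- A *cap* of $X$ is a connected graph that satisfies $E_X$ and whose vertices outside $X$ lie within distance $a$ of $R_X$.
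- *Right letters* $X'$, their events and their caps are the mirror images of these.
- For $|y_X-y_{X'}|\le H$, a *core* is a connected graph of height at most $5H$ that satisfies $E_X\cap E_{X'}$ and whose vertices outside $X\cup X'$ lie in $S_3\cup\dots\cup S_7$.

A zone is *admissible* for $Y$ if exactly one component of $Y$ in the zone meets $S_2\cup\dots\cup S_8$, and this component is a core.

A zone crossed by $Y$ is admissible if it has no double or heavy slab. Indeed, let $Z$ be the crossing component. It has height at most $H$. Any other component meeting $S_2\cup\dots\cup S_8$ would make $S_1$ or $S_9$ double. Let $X$ be the component of $Z\cap U$ that crosses $U$. The other components of $Z\cap U$ touch the right side of $U$ and cannot cross $S_4$. So the last exit from $X$ of a path to $X'$ gives $E_X$. The same argument gives $E_{X'}$.

For a cap or core $Z$, let $w_*(Z)$ be $w(Z)$ times the probability that no active interval straddles a buffer. Let $r(X)$ be the sum of $w_*$ over the caps of $X$.

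**Lemma 4.** *Uniformly in $u$ and in letters with $|y_X-y_{X'}|\le H$,*
$$\sum_{\text{cores }Z}w_*(Z)\asymp r(X)\,r(X').$$

*Proof.* By (6), $w_*\asymp w$ for caps and cores.

Condition on $E_X$ and on all bonds in $R_X$. The letter is isolated from the other vertices outside $R_X$. So by (P1), an open path avoiding $X$ joins $R_X$ to distance $a$ with probability at most $C(H/a)e^{-ct}\le1/2$. If there is no such path, the cluster of $X$ is a cap. By (5), $r(X)\asymp\phi(E_X)$.

Lemma 1 gives $\phi(E_X\cap E_{X'})\asymp\phi(E_X)\phi(E_{X'})$. This proves the upper bound.

For the lower bound, let $R$ consist of $S_4,S_5,S_6$ at ordinates within $2H$ of $y_X$. Let $G$ be the event that the following three open paths exist in $R\cap S_5$:

- a top–bottom crossing at distances between $\ell/6$ and $\ell/3$ from the left side of $S_5$;
- the mirror image of such a crossing;
- a horizontal path through both of these ranges of columns.

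Condition on the bonds prescribed by the two letters. Then $G$ has probability at least $c$ by (P2), and the rest of $E_X\cap E_{X'}$ is increasing. FKG gives $\phi(E_X\cap E_{X'}\cap G)\ge c\,\phi(E_X\cap E_{X'})$.

On this event the letters are connected. As above, with conditional probability at least $1/2$ the rest of their cluster stays within distance $a$ of $R$. It is then a core. ∎

Choose a constant $\varepsilon>0$ so that
$$\theta=\frac{\varepsilon\,r(X)\,r(X')}{\sum_Zw_*(Z)}\in[c,1].\tag{7}$$
If a zone is admissible and no active interval straddles its buffers, *mark* it with probability $\theta$, independently of the other zones.

At a marked zone, sum over the core and over the active intervals between the buffers, keeping the letters fixed. The factors outside the buffers do not change. By (7), the sum equals $\varepsilon$ times the corresponding sums over a cap of $X$ and a cap of $X'$.

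Thus **a mark replaces the cluster by two independent capped clusters, with the exact factor $\varepsilon$.** This factor does not depend on $u$ or on the offset $y=y_{X'}-y_X\in[-H,H]$.

**Lemma 5.** *Consider planar clusters of diameter at least $\ell$ that meet $b_0$ and cross $n\ge0$ consecutive zones of total width $W$. Then*
$$\sum_Y\phi(Y)\,e^{c\|Y\|}\,P(\text{none of these zones is marked})\le Ce^{-W/\xi-cn}.$$

*Proof.* The case $n=0$ is the box estimate in the proof of Lemma 2, and that lemma also handles irregular clusters.

For a regular cluster, at least $n/2$ zones are admissible. By (6), $\sum_{j\ge i+2}J_{ij}e^{j-i}\le n/8$ for large $t$. The exponential Markov inequality shows that more than $n/4$ slabs are straddled with probability at most $e^{-n/8}$. Otherwise at least $n/4$ zones are eligible for a mark. So for regular $Y$,
$$P(\text{no mark})\le Ce^{-cn}.\tag{8}$$
Regular clusters have $\|Y\|\le Cn$. By (4), their total probability is at most $Cn^2e^{-W/\xi}$. ∎

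### D. The renewal process

Cutting at two consecutive marks leaves a *piece*. This is a finite cluster with a cap at each end, together with the grid between the ends. It has no marks inside, and its end buffers are not straddled.

Locate a mark by the first column of its slab $S_6$ and the ordinate $y_{X'}$. The step between consecutive marks is $x=\zeta+(u,y)$. Here $\zeta$ is determined by the piece, while $u$ and $y$ belong to the second mark.

Let $f(x)$ be the total weight of steps equal to $x$. It includes $w$, the probabilities of the conditions defining a piece, the grid weights and one factor $\varepsilon$. Put
$$\mu(x)=f(x)e^{x_1/\xi},\qquad\hat f(h)=\sum_xf(x)e^{h\cdot x}.$$

The sum over $y$ equals a sum over $2H+1$ vertical translates of the piece, and these meet a bounded set of boxes. So Lemma 5 shows that $\mu$ has bounded mass. It also shows that the size $\|P\|$ of a piece has a bounded exponential moment under $\mu$.

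To identify $\hat f$, start a grid at column 1 with independent zone widths, and use slabs of width $\ell$ to its left. Cut every cluster containing $0$ and $x$ at its marks between these points. This gives
$$\sum_{x_1\ge0}\phi(0\leftrightarrow x)e^{h\cdot x}=B_0(h)+B_-(h)B_+(h)\sum_{m\ge0}\hat f(h)^m .$$
Here $B_0$ comes from unmarked clusters, and $B_\pm>0$ come from the two end pieces. By Lemma 5, all three are finite for $h$ within $c/a$ of $(1/\xi,0)$.

The left side converges in the interior of $\mathcal W$ and diverges outside $\mathcal W$. Hence in this neighbourhood
$$\hat f(h)=1\iff h_1=\gamma(h_2).\tag{9}$$
In particular, $\mu$ is a probability measure. Since $\gamma$ is even, differentiating (9) gives
$$\langle x_2\rangle=0,\qquad \frac1\kappa=\frac{\langle x_2^2\rangle}{\langle x_1\rangle}\asymp a .$$
The lower bound on $\langle x_2^2\rangle$ comes from the independent uniform variable $y$.

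**Lemma 6.** *Let $G=\sum_{m\ge0}\mu^{*m}$. For $L,n\ge a$,*
$$T(L):=L\sum_{m\ge1}\frac{\mu^{*m}(L,0)}m=\int_{-\eta/\xi}^{\eta/\xi}\frac{dk}{2\pi}\,e^{-L(\gamma(ik)-1/\xi)}+O(a^{-1}e^{-cL/a}),\tag{10}$$
$$\sum_yG(n,y)=\frac1{\langle x_1\rangle}+O(a^{-1}e^{-cn/a}),\qquad G(n,y)\le Ca^{-2}\sqrt{a/n}.\tag{11}$$

*Proof.* Put $\hat\mu(s,k)=\sum_x\mu(x)e^{sx_1+ikx_2}$, with $|\operatorname{Im}s|,|k|\le\pi$. Under $\mu$, the variables $\zeta,u,y$ are independent, $y$ is uniform, and $u$ has weights proportional to $e^{u/\xi}$. Summing these geometric series gives
$$|\hat\mu|\le1-c\min\{1,a^2(|s|^2+k^2)\}\qquad(\operatorname{Re}s=0),$$
$$|\hat\mu|+a^{-1}|\partial_s\hat\mu|\le\frac C{(1+a|s|)(1+a|k|)}\qquad(|\operatorname{Re}s|\le c/a).$$

In the variables $as$ and $ak$, the function $\hat\mu$ is uniformly analytic near the origin, and $\partial_s\hat\mu(0,0)\asymp a$. By the implicit function theorem and (9), for $|k|\le\eta/\xi$ the function $1-\hat\mu$ has one simple zero in a strip $|\operatorname{Re}s|\le c/a$. This zero is
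$$s(k)=\gamma(ik)-\frac1\xi=\frac{k^2}{2\kappa}+O(a^3k^4).\tag{12}$$
For larger $|k|$ there is no zero in a narrower strip of width of order $1/a$. On the right edge of the respective strip, $|1-\hat\mu|\ge c$.

The generating function of $T$ is
$$\frac{\partial_s\hat\mu}{1-\hat\mu}=\partial_s\hat\mu+\frac{\hat\mu\,\partial_s\hat\mu}{1-\hat\mu}.$$
The first term contributes $L\mu(L,0)=O(a^{-1}e^{-cL/a})$. Invert the second term, and move the $s$ contour to the right edge. The pole contributes exactly $e^{-Ls(k)}$. The remaining double integral is $O(a^{-1}e^{-cL/a})$, because the numerator has quadratic decay in both variables. This proves (10).

The same argument for $1/(1-\hat\mu)=1+\hat\mu+\hat\mu^2/(1-\hat\mu)$ gives (11). ∎

Apply this argument in one dimension, with the law of a zone width in place of $\mu$. It shows that the total weight of all grids on the circle $\mathbb Z/L\mathbb Z$ is $1+O(e^{-cz})$.

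### E. The wrapping probability

Fix a grid on the torus. For a planar graph $Y$ with period $(L,bL)$, define
$$w^\circ(Y)=v^{|E|}q^{-|V|}\exp\sum_i\sum_{j\ge i}J_{ij}.$$
The bonds, the vertices and the index $i$ range over one period, and the $J_{ij}$ are those of the plane. Active intervals and marks are chosen periodically.

For flat $Y$ we claim that
$$\phi_T(Y)=q\,w^\circ(Y)\,\big(1+O(e^{-cz})\big).\tag{13}$$
Group the slabs into a bounded number of arcs with widths between $\delta L/8$ and $\delta L/2$. Let $V^{(i)}$ be the vertices of $Y$ in arc $i$. Note that $\|V^{(i)}\|\le Cz^2$.

Expand $\Phi_T(V)$ by the chain rule. By Lemma 1, conditioning on arcs that are not adjacent can be dropped. This gives
$$\Phi_T(V)=\big(1+O(e^{-cz})\big)\prod_i\frac{\Phi_T(V^{(i)}\cup V^{(i+1)})}{\Phi_T(V^{(i)})}.$$
By flatness, the $L/10$-neighbourhood of each set on the right embeds in the torus. So Lemma 1 allows us to replace $\Phi_T$ by $\Phi$.

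The logarithm of the product is then the sum of $J_{ij}$ over intervals contained in two consecutive arcs. Every other interval straddles a whole arc, and by (6) these contribute $O(e^{-cz})$. Together with (5), this proves (13).

Now sum over clusters that wind horizontally. By Lemma 2, summed over $O(z^2)$ boxes, the irregular ones contribute $O(e^{-z-cz})$. The regular ones are flat by Lemma 3. The proof of (8) applies to them, so they are unmarked with probability $O(e^{-cz})$. After summing over grids, we may therefore keep only marked flat graphs.

A periodic graph with $m$ marks is a cyclic sequence of $m$ pieces. A distinguished mark has $L^2$ positions on the torus. So the total weight of all marked graphs with period $(L,0)$, modulo vertical shifts by $L$, is exactly
$$L^2\sum_{m\ge1}\frac{f^{*m}(L,0)}m=Le^{-z}\,T(L).\tag{14}$$

Consider the marked graphs whose height over one period exceeds $L/4$. They include all graphs that are not flat and all those with $b\ne0$. Such a graph has a piece of size at least $cz$, or a partial sum of vertical steps of magnitude at least $L/10$.

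There are at most $Cz$ steps, and the vertical steps are centred and have exponential moments. So these events have $\mu$-probability $O(e^{-cz})$. Closing the cycle fixes the last pair $(u,y)$, which costs $Ca^{-2}$. The total weight is therefore $O(z^3e^{-z-cz})$.

All remaining graphs in (14) project to flat clusters on the torus. So the expected number of clusters of class $(1,0)$ is $qLe^{-z}T(L)(1+O(e^{-cz}))$. We have also shown that
$$\phi_T\big(\text{a cluster winds horizontally and is not of class }(1,0)\big)=O(e^{-z-cz}).\tag{15}$$

Given one winding cluster, a second has probability $O(e^{-cz})$, by domination and (P1). So $\pi_w$ equals the expected number up to a factor $1+O(e^{-cz})$. Now (10) gives (2), and Laplace's method with (12) gives (1).

For $p>p_c$, let $\operatorname{rk}(\omega)\in\{0,1,2\}$ be the rank of the group of winding vectors. Euler's formula gives $k(\omega)-k(\omega^*)=L^2-|\omega|+\operatorname{rk}(\omega)-1$, and $\operatorname{rk}(\omega)+\operatorname{rk}(\omega^*)=2$. Hence
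$$\phi_{T,p}(\omega)=\frac{q^{-\operatorname{rk}(\omega^*)}\,\phi_{T,p^*}(\omega^*)}{\phi_{T,p^*}[q^{-\operatorname{rk}}]}.\tag{16}$$
The denominator is $1-O(e^{-cz})$, and duality preserves the class $(1,0)$. So $\pi_w(p)=q^{-1}\pi_w(p^*)(1+O(e^{-cz}))$. Theorem 1 is proved. ∎

### F. The crossing probability

Let $p<p_c$ again. The cylinder has columns $0,\dots,W$, with $W=L-1$. For a strand $\Gamma$, write $\phi(\Gamma)$ for the probability that $\Gamma$ is a component of the strip, and similarly $\phi_T(\Gamma)$.

Call a flat strand *touching* if it comes within distance $Da$ of one of its translates by $(L,bL)$. Here $D=\varepsilon_1\log z$, with a small constant $\varepsilon_1$.

*Step 1: the plane.* Let $\mathcal N$ be the total probability of planar clusters that meet columns $0$ and $W$, counted modulo vertical translations. Cutting at the marks between these columns gives
$$\mathcal Ne^{W/\xi}=\sum_{n_1+n_2+n_3=W}\psi_-(n_1)\sum_yG(n_2,y)\,\psi_+(n_3)+O(a^{-1}e^{-cz}).$$
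Here $\psi_\pm(n)$ are the weights of the end pieces of length $n$, multiplied by $e^{n/\xi}$.

Lemma 5 gives $\psi_\pm(n)\le Ca^{-1}e^{-cn/a}$. Every ordinary piece is also a left end piece for a strip that starts just after its first zone. It is a right end piece for any terminal column in the slabs $S_1,\dots,S_4$ of its last zone. Since $\mu$ has mass one, $\sum_n\psi_\pm(n)\ge c$. By (11),
$$\mathcal N=\alpha\,e^{-W/\xi}\big(1+O(e^{-cz})\big),\qquad\alpha\asymp1/\xi,\tag{17}$$
where $\alpha$ does not depend on $W$.

Normalize these weights to a probability measure $\mathbb P$. A marked cluster has exactly one strand $\Gamma$. There are at most $Cz$ choices for the number of pieces, and the right end piece has weight $O(1/a)$ for each length. So expectations under $\mathbb P$ are at most $Cz$ times the corresponding bounds for independent pieces with exponential tails. This has three consequences.

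1. Except with probability $O(1/z)$, all pieces have size at most $\log^2z$, and $\Gamma$ has height at most $az^{2/3}$.
2. Put $S(\Gamma)=\sum_be^{-c\operatorname{dist}(b,\text{sides})/a}$, summed over the boxes met by $\Gamma$. Then $\mathbb E\,e^{\lambda S}\le Cz$ for a small constant $\lambda$. Indeed, the sizes of the pieces enter $S$ with coefficients that decay geometrically away from the two ends.
3. The strand is touching with probability $O(z^{-1/2}\log^3z)$. On the event in item 1, touching forces the ordinates of the first and last marks to differ by at most $Ca\log^3z$. The second bound in (11) then applies.

*Step 2: a second strand is unlikely.* Condition on a flat strand $\Gamma$. A second strand in its planar cluster, or any second strand in the cylinder, requires an open path of diameter $cL$. This path avoids $\Gamma$, and its distance from the end vertices of $\Gamma$ is between $cL$ and $CL$.

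The other vertices of $\Gamma$ are cut off by closed bonds. So by (P1), the conditional probability is $O(e^{-cz})$. Sums over flat strands in the plane can therefore be computed with $\mathbb P$, up to a factor $1+O(e^{-cz})$.

*Step 3: comparison with the torus.* Let $\Gamma$ be flat and not touching. The set of points strictly closer to $\Gamma$ than to any of its translates by $L\mathbb Z^2$ embeds in the torus.

Vertical translates are at distance at least $\delta L$. The distance from a box $b$ to the other translates is at least $\max\{Da,\operatorname{dist}(b,\text{sides})\}-Ca$. Lemma 1 gives
$$\big|\log\big(\phi_T(\Gamma)/\phi(\Gamma)\big)\big|\le Cz^{-c}S(\Gamma)+O(e^{-cz}).$$
By item 2 and Jensen's inequality, $\mathbb E\,e^{Cz^{-c}S}=1+O(z^{-c}\log z)$.

Each strand has $L$ vertical translates on the cylinder. Hence
$$\sum_{\Gamma\text{ flat, not touching}}\phi_T(\Gamma)=L\mathcal N\,\big(1+O(z^{-c})\big).\tag{18}$$
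The same holds if we keep only strands of height at most $az^{2/3}$ that avoid the horizontal seam. By item 1, this removes a fraction $O(z^{-1/3})$ of the planar weight.

*Step 4: touching strands on the torus.* Such a strand contains a path that leaves a square $x+\Lambda_{2Da}$ and returns to it after one horizontal turn. The point $x$ can be taken from a set of $Cz$ points on the seam.

For fixed $x$ this event is increasing. By (P2) and FKG, we can add an open circuit in $x+(\Lambda_{4Da}\setminus\Lambda_{2Da})$ at a cost $e^{CD}$. This produces a horizontally winding cluster that meets $x+\Lambda_{4Da}$.

By Sec. III E and Lemma 2, the expected total size of winding clusters is $O(z^{3/2}e^{-z})$. By translation invariance, one of them meets the given square with probability $O(D^2z^{-1/2}e^{-z})$. Summing over $x$, a touching strand exists with probability at most
$$Ce^{CD}D^2z^{1/2}e^{-z}\le Cz^{3/4}e^{-z},$$
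provided $\varepsilon_1$ is small.

*Step 5: conclusion.* A horizontal crossing of the square lies in a strand. Lemmas 2 and 3, Step 4 and (18) give $\pi_{hs}\le L\mathcal N(1+O(z^{-c}))$.

Conversely, a strand of height at most $az^{2/3}$ that avoids the horizontal seam crosses the square. It excludes a vertical crossing, which would have to meet it and belong to it. Step 2 and the restricted form of (18) give the matching lower bound. By (17), this proves (3) with $A(p)=\alpha\xi e^{1/\xi}$.

For $p>p_c$, the event in $\pi_{hs}$ is the event that the dual configuration has a horizontal crossing and no vertical one. Dual horizontal crossings run between the two copies of the seam. The argument above applies with $W=L$ and with the vertical bonds of the two end columns omitted. These bonds play no part in (17).

The factor $q^{-\operatorname{rk}}$ in (16) differs from one only on winding events, which have probability $O(\sqrt z\,e^{-z})$. Thus $A(p)=\alpha\xi$, with $\alpha$ evaluated at $p^*$. Theorem 2 is proved. ∎

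## IV. CONCLUSIONS

For all $1\le q\le4$, the tails of both probabilities are an amplitude times a function that does not depend on $q$:
$$\pi_{hs}\simeq A(p)\,ze^{-z},\qquad\pi_w\simeq A_w\sqrt{\kappa\xi}\,\sqrt{\frac z{2\pi}}\;e^{-z},\qquad z=\frac L\xi .$$
These formulas hold at fixed $p$, and also when $p\to p_c$ with $z\to\infty$ arbitrarily slowly. They establish universality in $q$ of the kind proposed in [5] for the tails, with a different function.

The index governing the tails is the correlation length index $\nu$ and not the fitted $\zeta(q)$. The constant prefactors proposed in [6,7] must be replaced by $z$ and $\sqrt z$. The two tails of $\pi_{hs}$ become equal at dual points as $p\to p_c$, in agreement with the symmetry seen in [5,6]. The two tails of $\pi_w$ differ by the factor $q$.

Theorem 1 also gives the capillary-wave formula with its constant. For $q=2,3,4$, let $Z_{\rm tw}$ be the Potts partition function with a cyclic shift of the spins across the horizontal seam. Then $Z_{\rm tw}/Z$ is the probability that all vertical winding numbers are multiples of $q$. For $p>p_c$, Eqs. (15) and (16) show that this equals $\pi_w+O(e^{-z-cz})$. Hence
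$$Z_{\rm tw}/Z=\sqrt{\kappa L/2\pi}\;e^{-L/\xi}\big(1+O(\xi/L)\big),$$
uniformly up to the critical temperature.

Three questions are not settled here. The central region $z=O(1)$ is not described. The limit of $A(p)$ as $p\to p_c$, predicted for $q=1$ in [8], is not computed. Finally, we do not prove that the Wulff shape becomes round at $p_c$, as it does for the Ising model. Whenever it does, the uniform analyticity in Lemma 6 and Vitali's theorem give $\kappa\xi\to1$. In that case (2) becomes, in the scaling limit,
$$\pi_w=A_w\,\frac z\pi K_1(z)\,\big(1+O(e^{-cz})\big),$$
where $K_1$ is the modified Bessel function, and no free parameter remains.
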